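\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of strong transience\\ for the conservative random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{EV}, Engl\"ander and Volkov introduced the ``conservative random
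walk'' on $\Z^d$, which picks a fresh direction at time $n$ with probability
$p_n$ and otherwise goes straight on. We give a short, elementary proof of
their criterion for strong transience in dimensions $d\ge2$. Time is cut into
blocks, and independent coin tosses select some of them, in which the walk
makes a single ``left turn'' at a uniformly distributed moment. The criterion
then follows from two standard bounds on the binomial distribution.

\medskip
\noindent\textbf{Keywords:} conservative random walk, coin-turning,
transience, splitting, anti-concentration.

\noindent\textbf{MSC2020:} 60G50, 60J10.
\end{abstract}

\section{Introduction}

This note concerns a random walk whose steps form a time-inhomogeneous Markov
chain. Our purpose is to reprove, at full strength, the main transience theorem
of \cite{EV} (Theorem~5.3 there, ``Strong transience for $d\ge2$''), which is
Theorem~\ref{thm:main} below. We write $\mathsf{Bin}(m,\theta)$ for the binomial
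distribution, $|x|$ for the Euclidean norm, and $\e_1,\dots,\e_d$ for the
standard basis of $\R^d$.

\subsection{The conservative random walk}

Fix $d\ge2$ and numbers $p_2,p_3,\ldots\in[0,1]$, and put $p_1=1$. At each time
$k\ge1$, independently of the past, an \emph{update} occurs with probability
$p_k$. If it does, the step $Y_k$ is drawn uniformly from
$\{\pm\e_1,\dots,\pm\e_d\}$; if not, $Y_k=Y_{k-1}$. Thus $(Y_k)$ is a Markov
chain, and for any two directions $v\ne v'$,
\begin{equation}\label{eq:trans}
\begin{aligned}
\P(Y_k=v'\mid Y_{k-1}=v)&=\frac{p_k}{2d},\\
\P(Y_k=v\mid Y_{k-1}=v)&=1-p_k+\frac{p_k}{2d}\ \ge\ (2d)^{-p_k},
\end{aligned}
\end{equation}
where we used the weighted inequality of arithmetic and geometric means.

\begin{definition}[Conservative random walk; strong transience]
The process $S_n:=Y_1+\dots+Y_n$, with $S_0:=0$, is the {\bf conservative random
walk}. It is {\bf strongly transient} if $|S_n|\to\infty$ almost surely.
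\end{definition}

\subsection{The idea: one left turn}

Suppose that a walker in the plane is heading East, and that her next $2L$ steps
consist of $u$ steps to the East followed by $2L-u\ge1$ steps to the North. Her
displacement depends on $u$, but her final direction does not, so $u$ has no
influence on her later steps. When $p_k$ is of order $1/L$, each of these $2L$
paths has probability of order $1/L$. Hence a positive fraction of the blocks of
length $2L$ can be made to contribute \emph{independent, exactly uniform}
summands to $S_n$. Sums of uniform variables are easy to handle.

\subsection{Some related literature}

The one-dimensional ``coin-turning walk'' was studied in \cite{EVW}, and its
extension to $\Z^d$ in \cite{EV}; there is also a monograph on coin-turning
\cite{EVbook}. From \cite{EV} we keep the plan of bounding $\sup_w\P(S_n=w)$ by
looking only at a stretch of time just before $n$, and our bound has the same
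form as the one found there. In \cite{EV} it is obtained by Fourier inversion.
That route needs a backward induction over dependent run lengths, a lemma on
arithmetic progressions modulo one, two lemmas on averages of $|\cos(js)|$, and
estimates of multiple integrals, carried out separately for $d=2$ and $d\ge3$.
None of these is needed here.

The closest later work known to us is that of Bhattacharya and Volkov \cite{BV},
on continuous-time versions of the walk with update rates $t^{-\alpha}$ and
$(\ln t)^{-\beta}$. The idea of freezing everything except some of the turning
times appears there. They condition on every second update time, control the
random gaps and the conditional densities, and then apply Kesten's concentration
inequality \cite{Kesten}. In our construction the turning times are exactly
uniform on deterministic intervals, so those estimates and Kesten's inequality
can be dispensed with.

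The two general devices we use are classical. Splitting off part of a transition
kernel by a coin toss goes back to Doeblin; see Athreya and Ney \cite{AN} and
Nummelin \cite{Num}. Extracting fair coins from lattice variables is the
``Bernoulli part'' method of McDonald \cite{McD}, whose history, starting with
Kolmogorov, is described in \cite{GW}. Anti-concentration bounds at two scales
are also multiplied in \cite{BCJ}, for Rademacher sums. Our contribution is the
choice of the one-turn paths as the part to be split off. No result from the
papers above is used in the proofs.

\subsection{Outline}

Section~\ref{sec:main} contains the theorem and its proof.
Section~\ref{sec:compl}, which is not needed for that proof, treats some slowly
and some rapidly decaying sequences. Two open problems are recalled in
Section~\ref{sec:open}, and the two binomial bounds are verified in the Appendix.

\section{Strong transience in higher dimensions}\label{sec:main}

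\begin{theorem}[Strong transience for $d\ge2$; \cite{EV}]\label{thm:main}
Let $d\ge2$. Suppose that there are $\eps>\eps'>0$ and $r>1$ with
\begin{gather}
\limsup_{n\to\infty}\
\frac{\max_{0\le k\le n^{1-\eps'}}p_{n-k}}{\min_{0\le k\le n^{1-\eps'}}p_{n-k}}<r,
\label{eq:A}\\
\lim_{n\to\infty}\frac{p_n\,n^{1-\eps}}{\ln n}=\infty,\label{eq:B}\\
\sum_{n=1}^\infty\left(\frac{p_n}{n^{1-\eps}}\right)^{d/2}<\infty.\label{eq:C}
\end{gather}
Then $\sum_n\P(S_n=w)<\infty$ for every $w\in\Z^d$, and $S$ is strongly
transient.
\end{theorem}

The theorem follows from an estimate at a single time.

\begin{proposition}[Point probabilities]\label{prop:point}
For every $d\ge2$ and $r\ge1$ there is $c=c(d,r)>0$ with the following property.
Let $p\in(0,1]$ and let $N\ge4d/p$ be an integer. If $p/r\le p_k\le rp$ for $N$
consecutive indices $k\in\{2,\dots,n\}$, then
\begin{equation}\label{eq:point}
\sup_{w\in\Z^d}\P(S_n=w)\le\left(\frac{p}{cN}\right)^{d/2}+e^{-cNp}.
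\end{equation}
\end{proposition}

We first deduce the theorem, and then prove the proposition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $n$ take $p=p_n$ and $N=\lfloor n^{1-\eps}\rfloor$. By \eqref{eq:A},
$p/r\le p_k\le rp$ for $n-N\le k\le n$.\footnote{These are $N+1$ indices, so the
proof also covers the convention in which $p_k$ governs the transition from
$Y_k$ to $Y_{k+1}$.} By \eqref{eq:B}, $Np\ge4d$ and $e^{-cNp}\le n^{-2}$. So
\eqref{eq:point} applies, and by \eqref{eq:C} its right-hand side is summable in
$n$. By the Borel--Cantelli lemma, almost surely every site is visited only
finitely often, that is, $|S_n|\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
Set
\[
L:=\lceil1/p\rceil,\qquad m:=\left\lfloor\frac{N}{2dL}\right\rfloor,\qquad
\delta:=\frac{(2d)^{-4r}}{dr},\qquad c:=\frac{\delta^d}{64d}.
\]
Then $1\le Lp\le2$, and $Np\ge 4d$ gives $m\ge Np/(8d)$. Among the $N$ given
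indices choose $dm$ adjacent \emph{blocks}, each consisting of $2L$ consecutive
times. Let $R$ be the linear map of $\R^d$ given by
\[
\e_1\mapsto\e_2\mapsto\dots\mapsto\e_d\mapsto-\e_1;
\]
for $d=2$ this is the left turn. For any direction $v$, the vectors
$v,Rv,\dots,R^{d-1}v$ lie on $d$ different axes. Moreover, $I-R$ is injective,
because $Rx=x$ implies $x=R^dx=-x$.

\medskip
\noindent\underline{STEP ONE}: \emph{Paths with one turn.}
For a direction $v$ and $u\in\{0,\dots,2L-1\}$, consider the string of steps
\[
\gamma(v,u):=(\underbrace{v,\dots,v}_{u},\underbrace{Rv,\dots,Rv}_{2L-u}).
\]
Let $Q_j(v,\cdot)$ be the law of the steps in block $j$, given that the step just
before the block is $v$. To follow $\gamma(v,u)$, the walk has to change
direction once and keep it $2L-1$ times. Hence, by \eqref{eq:trans},
\[
Q_j\bigl(v,\gamma(v,u)\bigr)\ge\frac{p}{2dr}\,(2d)^{-2Lrp}\ge\frac{\delta}{2L}.
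\]
Since these $2L$ strings are distinct, there is a probability distribution
$Q_j'(v,\cdot)$ such that
\begin{equation}\label{eq:split}
Q_j(v,\cdot)=\delta\cdot\mathsf{Unif}\{\gamma(v,u):\ 0\le u<2L\}
+(1-\delta)\,Q_j'(v,\cdot).
\end{equation}

\medskip
\noindent\underline{STEP TWO}: \emph{Freezing everything but the turning times.}
For $1\le j\le dm$, let $\xi_j$ be Bernoulli$(\delta)$ and let $U_j$ be uniform on
$\{0,\dots,2L-1\}$. Let $\Theta$ be a family of uniform variables on $[0,1]$, one
for each block and one for each time outside the blocks. Take all these variables
independent, and generate $Y_1,\dots,Y_n$ in chronological order as follows, with
$V_j$ denoting the step just before block $j$.
\begin{itemize}
\item If $\xi_j=1$, call block $j$ \emph{marked} and fill it with
$\gamma(V_j,U_j)$.
\item If $\xi_j=0$, use $\Theta$ to fill block $j$ with a sample from
$Q_j'(V_j,\cdot)$.
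\item Outside the blocks, use $\Theta$ to draw each step by the usual rule.
\end{itemize}
By \eqref{eq:split} and the Markov property, the steps have the correct joint law.

Let $\G$ be the $\sigma$-field generated by $\Theta$ and the $\xi_j$'s; the
$U_j$'s are independent of it. A marked block ends with the step $RV_j$,
\emph{whatever the value of $U_j$}. So, by induction in time, all the $V_j$'s and
all the steps outside the marked blocks are $\G$-measurable. The steps in a marked
block add up to $2L\,RV_j+(I-R)U_jV_j$, and therefore
\begin{equation}\label{eq:rep}
S_n=Z+(I-R)W,\qquad W:=\sum_{j:\,\xi_j=1}U_jV_j,
\end{equation}
with a $\G$-measurable vector $Z$.

Divide the blocks into $m$ groups of $d$ consecutive ones, and let
$K\sim\mathsf{Bin}(m,\delta^d)$ be the number of groups in which every block is
marked. In such a group the $V_j$'s are of the form $v,Rv,\dots,R^{d-1}v$, one on
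each axis. Thus, given $\G$, each coordinate of $W$ is a sum of at least $K$ of
the $U_j$'s, taken with fixed signs. Different coordinates involve different
$U_j$'s, so they are conditionally independent.

\medskip
\noindent\underline{STEP THREE}: \emph{Sums of uniform variables.}
For $k\ge1$, fixed signs $s_1,\dots,s_k$ and $x\in\Z$,
\begin{equation}\label{eq:unif}
\P(s_1U_1+\dots+s_kU_k=x)\le\frac1{L\sqrt k}.
\end{equation}
Indeed, write $U_i=A_i+LB_i$, where $A_i$ is uniform on $\{0,\dots,L-1\}$ and
$B_i$ is an independent Bernoulli$(1/2)$ variable. The event in \eqref{eq:unif}
requires $\sum s_iA_i\equiv x\pmod L$, which has probability $1/L$. Given the
$A_i$'s, it further requires $\sum s_iB_i$, a translate of a $\mathsf{Bin}(k,1/2)$
variable, to take one prescribed value. This has probability at most $1/\sqrt k$
(Lemma~\ref{lem:bin}(i)).

Since $I-R$ is injective, \eqref{eq:rep} and \eqref{eq:unif} give
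\[
\P(S_n=w\mid\G)\le(L^2K)^{-d/2}\qquad\text{on }\{K\ge1\}.
\]
Finally, let $\mu:=\E K=m\delta^d\ge8cNp$. Using Chernoff's bound
(Lemma~\ref{lem:bin}(ii)) and $L\ge1/p$, we get
\[
\P(S_n=w)\le(L^2\mu/2)^{-d/2}+\P(K\le\mu/2)
\le\left(\frac p{cN}\right)^{d/2}+e^{-cNp}.\qedhere
\]
\end{proof}

\section{Slow decay and fast decay}\label{sec:compl}

In Proposition~\ref{prop:point} the window may have any length. This gives access
to some sequences not covered by Theorem~\ref{thm:main}.

\begin{example}[Logarithmic decay]\label{ex:log}
Let $d=2$ and $p_n\sim a(\ln n)^{-\beta}$ with $a,\beta>0$, so that \eqref{eq:C}
fails for every $\eps>0$. For large $n$, Proposition~\ref{prop:point} applies with
$p=p_n$, $N=\lfloor n/2\rfloor$ and $r=2$, and it yields
\[
\sup_w\P(S_n=w)=O\left(\frac1{n(\ln n)^\beta}\right).
\]
Hence the walk is strongly transient whenever $\beta>1$. For comparison, the
continuous-time analog is shown in \cite{BV} to be transient for $\beta>2$.
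\end{example}

The other transience theorem of \cite{EV} (Theorem~5.2 there) concerns $d=2$ and
sequences with $p_n<n^{-1/2-\eps}$ for large $n$. For completeness we prove a
statement that contains it. The underlying observation, that the walk must update
at exactly the right moment in order to line up with a given site, is taken from
\cite{EV}. We only shorten the counting, by summing over times rather than over
turns.

\begin{theorem}[Fast decay]\label{thm:fast}
Let $d\ge2$ and $\bar p_n:=\sup_{k\ge n}p_k$. If $\sum_np_n\bar p_n<\infty$, then
$S$ is strongly transient.
\end{theorem}

\begin{proof}
If $\sum p_n<\infty$, the walk eventually follows a ray. Otherwise there are
almost surely infinitely many updates. Two consecutive update times $n<n'$ define
a straight \emph{run} from $S_{n-1}$ to $S_{n'-1}$.

Fix a hyperplane $H=\{x:\,x_i=a\}$. Given the history up to an update at time $n$
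with $S_{n-1}\notin H$, and given $Y_n$, at most one value of $n'$ makes the run
end on $H$, and this value has probability at most $\bar p_n$. So the expected
number of runs that start off $H$ and end on $H$ is at most
$\sum p_n\bar p_n<\infty$. Almost surely, then, either only finitely many runs
start on $H$, or all but finitely many do. The second alternative has probability
zero, because infinitely many runs have direction $\e_i$.

A run through $w$ starts on $\{x_1=w_1\}$ or on $\{x_2=w_2\}$. Hence every $w$ is
almost surely visited only finitely often.
\end{proof}

\begin{remark}[Critical case]
Theorem~\ref{thm:fast} includes $p_n\sim a/n$ in every dimension $d\ge2$. The
corresponding observation in continuous time is Remark~2 of \cite{BV}.
$\hfill\diamond$
\end{remark}

\section{Some open problems}\label{sec:open}

Two questions raised in \cite{EV} are not settled by the arguments above.

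\begin{problem}[Borderline decay]
Let $d=2$ and $p_n\sim1/\ln n$. Does the walk almost surely return to the origin
infinitely often? This is exactly where the bound in Example~\ref{ex:log} stops
being summable.
\end{problem}

\begin{problem}[Irregular sequences]
For $d=3$, is the walk strongly transient for every sequence $(p_n)$?
Proposition~\ref{prop:point} needs a long window on which the $p_k$'s are
comparable.
\end{problem}

\section{Appendix}

We include proofs of the two textbook bounds used in STEP THREE.

\begin{lemma}[Binomial bounds]\label{lem:bin}
\leavevmode
\begin{itemize}
\item[(i)] For $k\ge1$, every atom of $\mathsf{Bin}(k,1/2)$ has mass at most
$1/\sqrt k$.
\item[(ii)] If $K\sim\mathsf{Bin}(m,\theta)$ and $\mu=m\theta$, then
$\P(K\le\mu/2)\le e^{-\mu/8}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $k\in\{2j-1,2j\}$ the largest mass is
$\binom{2j}{j}4^{-j}=\prod_{i=1}^j\frac{2i-1}{2i}$. Its square is at most
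$\prod_{i=1}^j\frac{2i-1}{2i}\cdot\frac{2i}{2i+1}=\frac1{2j+1}$.

(ii) By Markov's inequality,
\[
\P(K\le\mu/2)\le2^{\mu/2}\,\E\,2^{-K}=2^{\mu/2}(1-\theta/2)^m
\le(2/e)^{\mu/2}\le e^{-\mu/8}.\qedhere
\]
\end{proof}

\end{document}
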